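\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}

\newcommand{\orst}{O_8^+(2){:}S_3}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[A locally toroidal polytope and $E_8$]
{A locally toroidal polytope of rank 6 and the Weyl group of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short computer-free proof of D.~Pasechnik's theorem that the
universal regular polytope with facets $\{3,3,4,3\}_{(2200)}$ and vertex
figures $\{3,4,3,3\}_{(3000)}$ is finite, with group $S_4\times\orst$.
The group contains sixteen involutions whose Coxeter diagram is the 4-cube.
Eight of them form an $E_8$-diagram and generate the others, and an
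enumeration of three cosets then replaces one of 268800.
\end{abstract}

\maketitle

\section{Introduction and results}
Several finite groups arise as quotients of Coxeter groups whose diagrams
are highly symmetric graphs. The Bimonster and $O_8^-(2){:}2$ come in this
way from incidence graphs of projective planes \cite{CS,Sim}, and the Weyl
group $E_6$ from the Petersen graph, cf.\ \cite{HR}. Here we use such a
description of $E_8$, with the 4-cube as the graph, to determine a quotient
of the Coxeter group $[3,3,4,3,3]$, cf.\ Fig.~\ref{fig:star}(a).

\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt}]
\foreach \n/\x in {a/0,b/1,c/2,d/3,e/4,f/5}
  \node[v,label=above:$\n$] (\n) at (\x,0) {};
\draw (a)--(b)--(c) (d)--(e)--(f);
\draw[double,thick] (c)--(d);
\node at (2.5,-1.5) {(a)};
\begin{scope}[xshift=8cm]
\node[v,label=left:$e$] (o) at (0,0) {};
\foreach \i/\t in {0/0,1/72,2/144,3/216,4/288}
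  {\node[v,label=\t:$d_{\i}$] (l\i) at (\t:1) {}; \draw (o)--(l\i);}
\node at (-1.2,-1.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The Coxeter groups $W=[3,3,4,3,3]$ and $W^*$.\label{fig:star}}
\end{figure}

This quotient comes from B.~Gr\"unbaum's problem of classifying the finite
locally toroidal abstract regular polytopes. For the type $\{3,3,4,3,3\}$,
P.~McMullen and E.~Schulte proposed a list of the finite universal ones
\cite[Table~12D1]{MS02}. D.~Pasechnik showed that it is incomplete by proving
the following.

\begin{theorem}[\cite{Pas}]\label{th:main}
The universal regular polytope $\Gamma$ with facets $\{3,3,4,3\}_{(2200)}$
and vertex figures $\{3,4,3,3\}_{(3000)}$ exists, and its group is
$S_4\times\Omega$, where $\Omega:=\orst$ has order
$2^{13}{\cdot}3^6{\cdot}5^2{\cdot}7$. It is a 24-fold cover of a regular
polytope $\Gamma_1$ with group $\Omega$, which has $11200$ vertices and
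$14175$ facets.

More precisely, there are exactly four regular polytopes with these facets and
vertex figures, $\Gamma_1$, $\Gamma_2$, $\Gamma_3$ and $\Gamma_4=\Gamma$.
The polytope $\Gamma_k$ is a $k!$-fold cover of $\Gamma_1$, with group
$S_k\times\Omega$.
\end{theorem}

In \cite{Pas}, finiteness is obtained by a machine enumeration of $268800$
cosets. The polytope $\Gamma_1$ is found inside the sporadic group
$\mathit{Fi}_{22}$, and also by means of $24\times24$ matrices over
$\mathbb F_2$, and its covers are built by mixing. We know of no earlier proof
that avoids the enumeration.

The proof below can be checked entirely by hand, and quotes only the standard
facts collected in Section~\ref{sec:prelim}. In Section~\ref{sec:star} we
split off $S_4$, leaving a group $N$ with a star-shaped diagram.
Section~\ref{sec:cube} contains the main step: $N$ has a subgroup of index at
most 3 that is a quotient of $E_8$. In Section~\ref{sec:exist} we reverse the
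construction to show that nothing collapses except the centre of $E_8$, and
deduce the theorem.

Some of the ingredients are borrowed. The passage to the star is an instance
of twisting, used extensively by McMullen and Schulte \cite{MS96,MS02}.
The quotient $S_4$, and the $3\times3$ block shape of the matrices in
Lemma~\ref{lem:K}, occur in the existence proof in \cite{Pas}. The idea of
recovering a symmetric diagram from a $Y$-shaped subdiagram, one node at a
time, is that of J.~Conway and C.~Simons \cite{CS,Sim}. The closest
precedent known to us is Simons' presentation of $E_6$, as treated by
G.~Heckman and S.~Rieken \cite{HR}. Finally, the sixteen roots in
Section~\ref{sec:exist} represent the signed hypercube of J.~McKee and
C.~Smyth \cite{McS}. We construct them following D.~Mathews' description
\cite{Mat} of H.~Huang's signed cubes \cite{Hua} by Clifford algebras.

\section{Notation and preliminaries}\label{sec:prelim}
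We write $x^y=y^{-1}xy$. Weyl groups are named after their root systems, and
a tilde marks the affine ones. Recall that $|D_4|=192$ and $|F_4|=1152$.
The translations in an affine Weyl group are the elements whose centraliser
has finite index. From \cite[p.~85]{Atl} we use that the rotation subgroup of
$E_8$, taken modulo $\pm1$, is the simple group $O_8^+(2)$ of order
$2^{12}{\cdot}3^5{\cdot}5^2{\cdot}7$, and that $\Aut(O_8^+(2))=\Omega$.

Regular polytopes correspond to \emph{string $C$-groups}
\cite[Sect.~2E]{MS02}. These are the quotients $\langle g_1,\dots,g_n\rangle$
of Coxeter groups with string diagram in which the $g_i$ are involutions
satisfying the \emph{intersection property}
\[
\langle g_i\mid i\in I\rangle\cap\langle g_i\mid i\in J\rangle
=\langle g_i\mid i\in I\cap J\rangle\qquad\text{for all }I,J.
\]

\begin{prop}[{\cite[Prop.~2E16(a)]{MS02}}]\label{prop:ip}
A quotient $\langle g_1,\dots,g_n\rangle$ of a Coxeter group with string
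diagram is a string $C$-group if $\langle g_1,\dots,g_{n-1}\rangle$ and
$\langle g_2,\dots,g_n\rangle$ are string $C$-groups and intersect in
$\langle g_2,\dots,g_{n-1}\rangle$. \qed
\end{prop}

We have $[3,3,4,3]=\tilde F_4=\Lambda{:}F_4$, where
$\Lambda=\mathbb Z^4\cup(\mathbb Z^4+(\frac12,\frac12,\frac12,\frac12))$.
Let $\Lambda_{\mathbf s}$ be the lattice spanned by the $F_4$-orbit of
$\mathbf s$. Thus $\Lambda_{(1100)}$ consists of the integer vectors with even
coordinate sum.

\begin{prop}[{\cite[Sect.~6E]{MS02}}]\label{prop:tor}
The $F_4$-invariant sublattices of finite index in $\Lambda$ are
$\Lambda_{(s000)}=s\Lambda$, of index $s^4$, and
$\Lambda_{(ss00)}=s\Lambda_{(1100)}$, of index $4s^4$, for $s\geq1$.
For $s\geq2$ the quotient $\tilde F_4/\Lambda_{\mathbf s}$ is a string
$C$-group, the group of $\{3,3,4,3\}_{\mathbf s}$ and of its dual
$\{3,4,3,3\}_{\mathbf s}$. \qed
\end{prop}

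Let $W=\langle a,\dots,f\rangle$ be the Coxeter group on
Fig.~\ref{fig:star}(a). Define $\Theta$ to be its quotient by the normal
closure of
\[
\Lambda_{(2200)}\leq\langle a,b,c,d,e\rangle\qquad\text{and}\qquad
\Lambda_{(3000)}\leq\langle b,c,d,e,f\rangle .
\]
The group of any regular polytope with the facets and vertex figures of
Theorem~\ref{th:main} is a quotient of $\Theta$. If $\Theta$ is itself the
group of such a polytope, then that polytope is the universal one.
Elements of $W$ and their images in $\Theta$ are denoted by the same letters.

From now on $i,j$ range over $\{0,1,2,3,4\}$, while $k$ ranges over
$\{1,2,3,4\}$. We put $m_0:=2$ and $m_k:=3$.

\section{A star-shaped presentation and its twist}\label{sec:star}
View $\langle a,b,c,d\rangle$ as the group of signed permutations of four
coordinates, with $a=(1,2)$, $b=(2,3)$, $c=(3,4)$, and with sign changes
$d_1,d_2,d_3$ and $d_4=d$. Put $d_0:=f$. The group
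$S_4=\langle a,b,c\rangle$ permutes the $d_k$ and centralises $e$ and $d_0$.
Hence $e,d_0,\dots,d_4$ satisfy the relations of the Coxeter group $W^*$ on
Fig.~\ref{fig:star}(b). Conversely, the elements $(1,2)$, $(2,3)$, $(3,4)$,
$d_4$, $e$, $d_0$ of $W^*{:}S_4$ satisfy the relations of $W$. Therefore
$W=W^*{:}S_4$. Define
\[
u_i:=\prod_{j\neq i}d_j,\qquad z_i:=u_i^{\,e},\qquad
H_i:=\langle e,\,d_j\mid j\neq i\rangle\leq W^* .
\]
Each $H_i$ is an affine Weyl group $\tilde D_4$. Let $T_i$ be its group of
translations.

The two copies of $\tilde F_4$ in $W$ are
$\langle a,\dots,e\rangle=H_0{:}S_4$ and
$\langle b,\dots,f\rangle=H_1{:}\langle b,c\rangle$. So $T_0$ and $T_1$ are
invariant sublattices of the respective copies of $\Lambda$, of index
$24\cdot192/1152=4$ and $6\cdot192/1152=1$. By Proposition~\ref{prop:tor},
\begin{equation}\label{eq:lat}
\Lambda_{(2200)}=2T_0,\qquad \Lambda_{(3000)}=3T_1 .
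\end{equation}

\begin{lemma}\label{lem:N}
We have $\Theta=N{:}S_4$, where $N$ is the quotient of $W^*$ by the relations
\begin{equation}\label{eq:N}
(z_iu_i)^{m_i}=1\qquad(0\leq i\leq4).
\end{equation}
For $j\neq i$ the element $d_jd_j^{z_i}$ lies in $T_i$, and in $N$ one has
\begin{equation}\label{eq:dd}
(d_jd_j^{z_i})^{m_i}=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ and $\beta_j$ be the simple roots of $H_i$ belonging to $e$ and
$d_j$, and let $\delta=2\beta+\sum_{j\neq i}\beta_j$ be the null root. Then
$u_i$ sends $\beta$ to $\beta+\sum_{j\neq i}\beta_j=\delta-\beta$. So
$z_iu_i=e\,e^{u_i}$ is the translation by a root of $D_4$, and its conjugates
in $H_i$ generate $T_i$. As $S_4$ fixes $z_0u_0$ and permutes the $z_ku_k$
transitively, the first claim follows from \eqref{eq:lat}. We also see that
$m_iT_i$ dies in $N$.

Next, $z_i\in H_i$ is a product of reflections in four mutually perpendicular
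hyperplanes of $\mathbb R^4$, so its linear part is $-1$. Hence
$d_jd_j^{z_i}$ is a translation.
\end{proof}

\section{The 4-cube, and finiteness of $\Theta$}\label{sec:cube}
The vertices of the 4-cube are the subsets of $\{1,2,3,4\}$, which we write as
strings of digits. We use $I+J$ for the symmetric difference and $\bar k$ for
the complement of $\{k\}$. The vertices $I$ and $J$ are adjacent if $|I+J|=1$.

Call sixteen elements $x_I$ of a group a \emph{cube system} if
\begin{enumerate}
\item[(i)] $x_I^2=1$, $(x_Ix_J)^3=1$ for adjacent $I,J$, and $x_Ix_J=x_Jx_I$
for all other $I,J$;
\item[(ii)] the products $\prod_{|I|\text{ odd}}x_I$ and
$\prod_{|I|\text{ even}}x_I$ commute with every $x_J$.
\end{enumerate}
The set $Y$ of eight vertices on Fig.~\ref{fig:E8} induces an $E_8$-diagram in
the 4-cube.

\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt},xscale=1.2]
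\foreach \x/\n in {0/24,1/2,2/\varnothing,3/3,4/34,5/134,6/1234}
  \node[v,label=above:$\n$] (p\x) at (\x,0) {};
\node[v,label=right:$1$] (q) at (2,-0.8) {};
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6) (p2)--(q);
\end{tikzpicture}
\caption{The subdiagram $Y$ of the 4-cube.\label{fig:E8}}
\end{figure}

\begin{lemma}\label{lem:cube}
Each member $x_I$ of a cube system is a word in the $x_J$, $J\in Y$, and the
same word serves for all cube systems. In particular, a cube system generates
a quotient of $E_8$.
\end{lemma}

\begin{proof}
Let $x$ be a member of the system, with neighbours $p,q,r,s$. By (ii), $x$
commutes with the product of the eight members of the opposite parity. By (i),
it commutes with the four of them that are not its neighbours. Thus $x$
commutes with $pqrs$. This gives $x^{pqr}=x^s=s^x$, that is,
\[
s=x^{pqrx}.
\]
So a vertex and three of its neighbours determine the fourth neighbour.
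Starting from $Y$, apply this rule eight times, from left to right:
\[
\begin{array}{l|cccccccc}
\text{vertex}&\varnothing&34&24&1234&4&234&2&3\\ \hline
\text{new neighbour}&4&234&124&123&14&23&12&13
\end{array}
\]
The second row lists all the vertices outside $Y$.
\end{proof}

We now find a cube system in $N$. The $z_i$ commute and square to $1$, since
the $u_i$ do. Put
\[
z_I:=\prod_{k\in I}z_k,\qquad x_I:=d_0^{\,z_I},\qquad
K:=\langle x_I\mid I\subseteq\{1,2,3,4\}\rangle\leq N,
\]
so that $x_I^{z_J}=x_{I+J}$. From $u_0=u_1u_2u_3u_4$ and $u_0u_k=d_0d_k$ we get
\begin{equation}\label{eq:z}
z_{1234}=z_0,\qquad z_{\bar k}=(d_0d_k)^e .
\end{equation}

\begin{lemma}\label{lem:index}
The $x_I$ form a cube system, and $\prod_{|I|\text{ odd}}x_I=1$.
Moreover, $x_\varnothing=d_0$, $x_{\bar k}=d_k$, $z_k\in K$, and $[N:K]\leq3$.
\end{lemma}

\begin{proof}
The elements $d_0,e,d_k$ satisfy the Coxeter relations of the transpositions
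$(1,2)$, $(2,3)$, $(3,4)$. By \eqref{eq:z}, $z_{\bar k}$ corresponds to
$(1,3)(2,4)$, which conjugates $(1,2)$ to $(3,4)$. So $x_{\bar k}=d_k$, and of
course $x_\varnothing=d_0$.

Up to conjugacy, $x_Ix_J$ depends only on $I+J$. For $|I+J|=1$ and $|I+J|=4$,
the relation required in (i) is \eqref{eq:dd}. Every set of size 2 or 3 is a
sum of two of the sets $\varnothing,\bar1,\bar2,\bar3,\bar4$, so the remaining
relations in (i) hold because the $d_i$ commute.

For $i=0$, the relation \eqref{eq:N} reads
\[
1=u_0^{z_0}u_0=x_1x_2x_3x_4\cdot x_{\bar1}x_{\bar2}x_{\bar3}x_{\bar4}.
\]
This is the product over the odd vertices. Its conjugate by $z_1$ is the
product over the even ones, so (ii) holds.

For $i=k$, the relation \eqref{eq:N} reads $z_k=u_ku_k^{z_k}u_k$. Here
$u_k\in K$, and $z_k$ normalises $K$. Hence $z_k\in K$.

Now \eqref{eq:z} gives $Ked_k=Ked_0$. Consider right multiplication on the
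cosets $K$, $Ke$, $Ked_0$. Each $d_i$ fixes the first and exchanges the other
two. The element $e$ exchanges the first two, and fixes the third as
$ed_0e=d_0ed_0$. So there are no other cosets.
\end{proof}

Lemmas~\ref{lem:N}--\ref{lem:index} show that $\Theta$ is finite, of order at
most $24\cdot3\cdot|E_8|$.

\begin{remark}
The $x_I$ were suggested by the reflections in the sixteen walls of the
right-angled hyperbolic 5-polytope studied in \cite{RT}. Its 4-dimensional
analogue accounts for the Petersen graph in \cite{HR}. The proof does not use
this geometry.
\end{remark}

\section{Existence of $\Gamma_1$ and of its covers}\label{sec:exist}
\subsection{A cube system in $E_8$}
Let $A$ be the real Clifford algebra on anticommuting generators
$\eps_1,\dots,\eps_4$ with $\eps_k^2=1$. Declare its sixteen monomials $\eps_I$
orthonormal. Multiplication by $\eps_k$, on either side, is an orthogonal
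involution with zero diagonal, so it is symmetric and has trace $0$.
Put $\omega:=\frac12(\eps_1+\dots+\eps_4)$. Then $\omega^2=1$, and right
multiplication by $\omega$ is a symmetric involution of trace $0$. Its fixed
space $V:=A(1+\omega)$ therefore has dimension 8. The vectors
$\alpha_I:=\eps_I(1+\omega)$ of $V$ satisfy
\begin{equation}\label{eq:gram}
(\alpha_I,\alpha_J)=\bigl(\eps_I(2+\eps_1+\dots+\eps_4),\,\eps_J\bigr)=
\begin{cases}2&\text{if }I=J,\\ \pm1&\text{if }|I+J|=1,\\
0&\text{otherwise.}\end{cases}
\end{equation}

Let $r_I$ be the reflection of $V$ with root $\alpha_I$. The $\alpha_I$ of
either parity form an orthogonal basis, so the product of the corresponding
$r_I$ is $-1$. Thus the $r_I$ form a cube system. As $Y$ is a tree, the
$\alpha_J$ with $J\in Y$ are, up to signs, simple roots of type $E_8$. We
identify $E_8$ with $\langle r_J\mid J\in Y\rangle$. By Lemma~\ref{lem:cube}
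this group contains every $r_I$, and the homomorphism $E_8\to K$ defined by
$r_J\mapsto x_J$ for $J\in Y$ sends every $r_I$ to $x_I$. By
Lemma~\ref{lem:index} it kills $-1$. We obtain a surjection
\[
\theta:E_8/\{\pm1\}\to K,\qquad r_I\mapsto x_I .
\]

\subsection{Identification of $\Theta$}
Let $\zeta_k\in\mathrm O(V)$ be left multiplication by $\eps_k$, so that
$r_I^{\zeta_k}=r_{I+k}$, and let $\zeta_0:=\zeta_1\zeta_2\zeta_3\zeta_4$.

\begin{lemma}\label{lem:K}
The map $\theta$ is an isomorphism, and $\theta^{-1}(z_k)=\pm\zeta_k$.
There is a normal subgroup $L\cong O_8^+(2)$ of $N$ with $N/L\cong S_3$ and
$[K:L]=2$.
\end{lemma}

\begin{proof}
We work in $P:=\mathrm O(V)/\{\pm1\}$, where $\zeta_0,\dots,\zeta_4$ commute,
square to $1$, and have product $1$. Put
\[
r:=r_\varnothing,\qquad \eta_i:=\zeta_0\zeta_i,\qquad
s_i:=r^{\eta_i},\qquad v_i:=\prod_{j\neq i}s_j .
\]
Thus $s_0=r_\varnothing$ and $s_k=r_{\bar k}$. We claim that
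\begin{equation}\label{eq:P}
(rr^{\zeta_i})^{m_i}=(\zeta_iv_i)^{m_i}=1 .
\end{equation}
The first relation follows from \eqref{eq:gram}, and $(\zeta_0v_0)^2$ is the
product of the odd $r_I$, which is trivial in $P$. Next, $v_k$ is the product
of four reflections $r_I$, where $I\setminus\{k\}$ runs over the even subsets
of $\bar k$. For these $I$ the planes
$\langle\alpha_I,\alpha_{I+k}\rangle$ are mutually orthogonal, so they span
$V$. Also $\eps_k$ commutes with $\eps_I$, so
$(\alpha_I,\zeta_k\alpha_I)=1$ by \eqref{eq:gram}. On each plane, $v_k$ and
$\zeta_k$ therefore act as the reflections with roots $\alpha_I$ and
$\alpha_I-\zeta_k\alpha_I$, which make an angle $\pi/3$. This proves
\eqref{eq:P}.

In the group $P\wr S_3$ of monomial matrices over $P$, set
\[
\hat e:=\begin{pmatrix}0&1&0\\1&0&0\\0&0&r\end{pmatrix},\qquad
\hat d_i:=\begin{pmatrix}s_i&0&0\\0&0&\eta_i\\0&\eta_i&0\end{pmatrix}.
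\]
These are involutions, and the $\hat d_i$ commute. The matrix
$(\hat e\hat d_i)^3$ is diagonal, with entries conjugate to
$\eta_ir\eta_is_i=1$. So the relations of $W^*$ hold. Since
$\prod_{j\neq i}\eta_j=\zeta_i$, we have
\[
\hat u_i=\diag(v_i,\zeta_i,\zeta_i),\quad
\hat z_i=\diag(\zeta_i,v_i,r\zeta_ir),\quad
\hat z_i\hat u_i=\diag(\zeta_iv_i,\,v_i\zeta_i,\,rr^{\zeta_i}).
\]
By \eqref{eq:P} the relations \eqref{eq:N} hold too, and we have a homomorphism
$N\to P\wr S_3$.

The matrix $\hat x_I$ has $r_I$ in its top left corner, and $\hat z_k$ has
$\zeta_k$ there. Taking this entry is thus a homomorphism on $K$, inverse to
$\theta$. The underlying permutations give a surjection $N\to S_3$, with
$e\mapsto(1,2)$ and $x_I\mapsto(2,3)$. As $[N:K]\leq3$, the group $K$ is the
full preimage of $\langle(2,3)\rangle$. The kernel $L$ consists of the words of
even length in the $x_I$, so it is the rotation subgroup of $E_8$ modulo
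$\pm1$.
\end{proof}

Being the second derived subgroup of $N$, the group $L$ is normal in $\Theta$.
Let $C$ be its centraliser in $\Theta$.

\begin{lemma}\label{lem:Theta}
We have $\Theta=C\times N$, with $C\cong S_4$ and $N\cong\Omega$.
\end{lemma}

\begin{proof}
As $C\cap L=1$, the group $C\cap N$ embeds in $N/L\cong S_3$ as a normal
subgroup. Suppose it is nontrivial. Then its image contains the 3-cycles, so
$N=(C\cap N)K$. Hence the elements $d_0d_1$ and $(d_0d_1)^e=z_2z_3z_4$ of $L$
are conjugate in $K$. But they lift to $\pm r_\varnothing r_{234}$ and
$\pm\zeta_2\zeta_3\zeta_4$ in $E_8$, whose squares are $1$ and $-1$
respectively, a contradiction.

So $N$ embeds in $\Aut(L)=\Omega$. Both groups have order $6|L|$, so the
conjugation map $\Theta\to\Aut(L)$ restricts to an isomorphism on $N$.
Its kernel is $C$. Thus $\Theta=C\times N$ and $C\cong\Theta/N\cong S_4$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
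Let $M$ be one of the four normal subgroups of $C\cong S_4$, and let
$G:=\Theta/M$. Then $G\cong S_k\times\Omega$ with $k=1$, $2$, $3$ or $4$, and
$N$ embeds in $G$.

We first check that $G$ has the right facet and vertex stabilisers. Take either
copy of $\tilde F_4$ in $W$, with its lattice $\Lambda_{\mathbf s}$ from
\eqref{eq:lat}, and let $R$ be the kernel of $\tilde F_4\to G$. Then
$R\cap\Lambda$ is an invariant lattice containing $\Lambda_{\mathbf s}$.
Suppose that it is larger, and apply Proposition~\ref{prop:tor}.
\begin{itemize}
\item For $\mathbf s=(3000)$, we get $R\supseteq\Lambda=T_1$. But the image of
$T_1$ contains $d_0d_0^{z_1}=x_\varnothing x_1$, which is nontrivial by
Lemma~\ref{lem:K}.
\item For $\mathbf s=(2200)$, we get $R\supseteq2\Lambda$, so the image of
$T_0$ has order at most $[T_0:2\Lambda]=4$. But this image contains
$d_kd_k^{z_0}=x_{\bar k}x_k$ for $k=1,2,3$. By Lemma~\ref{lem:K} these generate
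a group of order 8, since the eight odd $r_I$ are the sign changes in an
orthogonal basis.
\end{itemize}
Hence $R\cap\Lambda=\Lambda_{\mathbf s}$. Let $g$ be the linear part of an
element of $R$. As $[R,\Lambda]\leq R\cap\Lambda$, we have
$g\lambda-\lambda\in\Lambda_{\mathbf s}$ for each unit vector
$\lambda\in\Lambda$. This difference has length at most 2, whereas nonzero
vectors of $\Lambda_{\mathbf s}$ have length at least $\sqrt8$. So $g=1$, and
$R=\Lambda_{\mathbf s}$.

Thus the subgroups $\langle a,\dots,e\rangle$ and $\langle b,\dots,f\rangle$ of
$G$ are the groups of $\{3,3,4,3\}_{(2200)}$ and $\{3,4,3,3\}_{(3000)}$. They
contain $\langle b,c,d,e\rangle\cong F_4$ with the coprime indices $64$ and
$81$, so they intersect in this subgroup. By Proposition~\ref{prop:ip}, $G$ is
the group of a regular polytope $\Gamma_k$ with the prescribed facets and
vertex figures. It is a $k!$-fold cover of $\Gamma_1$, and its numbers of
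vertices and facets are
\[
\frac{k!\,|\Omega|}{81\cdot1152}=k!\cdot11200\qquad\text{and}\qquad
\frac{k!\,|\Omega|}{64\cdot1152}=k!\cdot14175 .
\]
The group of $\Gamma_4$ is $\Theta$, so $\Gamma_4$ is universal.

Finally, let $\Theta/M$ be the group of any regular polytope with these facets
and vertex figures. Its order exceeds $[\Theta:L]=144$, so $M$ does not contain
the simple group $L$. Then $[M,L]\leq M\cap L=1$, so $M\leq C$, and the
polytope is one of the $\Gamma_k$. \qed

\begin{thebibliography}{99}

\bibitem{Atl}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson.
\emph{Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem{CS}
J.~H. Conway and C.~S. Simons. 26 implies the Bimonster.
\emph{J. Algebra}, 235:805--814, 2001.

\bibitem{HR}
G.~Heckman and S.~Rieken. An odd presentation for $W(\mathrm E_6)$.
arXiv:1412.2918, 2014.

\bibitem{Hua}
H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity
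Conjecture. \emph{Ann. of Math. (2)}, 190:949--955, 2019.

\bibitem{Mat}
D.~V. Mathews. The sensitivity conjecture, induced subgraphs of cubes, and
Clifford algebras. arXiv:1907.12357, 2019.

\bibitem{McS}
J.~McKee and C.~Smyth. Integer symmetric matrices having all their eigenvalues
in the interval $[-2,2]$. \emph{J. Algebra}, 317:260--290, 2007.

\bibitem{MS96}
P.~McMullen and E.~Schulte. Twisted groups and locally toroidal regular
polytopes. \emph{Trans. Amer. Math. Soc.}, 348:1373--1410, 1996.

\bibitem{MS02}
P.~McMullen and E.~Schulte. \emph{Abstract Regular Polytopes}.
Cambridge University Press, 2002.

\bibitem{Pas}
D.~V. Pasechnik. Locally toroidal polytopes of rank 6 and sporadic groups.
\emph{Adv. Math.}, 312:459--472, 2017. arXiv:1603.01710.

\bibitem{RT}
J.~G. Ratcliffe and S.~T. Tschantz. Integral congruence two hyperbolic
5-manifolds. arXiv:math/0308125, 2003.

\bibitem{Sim}
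C.~S. Simons. Deflating infinite Coxeter groups to finite groups.
arXiv:math/0105197, 2001.

\end{thebibliography}
\end{document}
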